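\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{Quenching the bar-mode instability of a rotating star with a bosonic core without exciting the one-arm mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that bosonic dark matter can suppress the $m=2$ bar mode of a rotating neutron star, but that an $m=1$ ``mixed bar'' then takes its place. We prove that both can be absent. We work with linear perturbations of uniformly rotating stars in the Newtonian limit, and the bosonic field is fully dynamical. Let $q$ be the boson-to-fluid mass ratio and $j$ the dimensionless angular momentum. For every $j$, a homogeneous star with a compact core and $q\ge 9/2+23j^2$ has an equilibrium that is stable against all $m=1$ and $m=2$ perturbations, with or without viscosity. The same holds for $\Gamma=2$ polytropes with a sufficiently heavy core. A light compact core in a homogeneous star produces no mixed bar. To first order it acts on the bar mode as the replacement $G\to G(1+5q/2)$, which raises the critical angular momentum by the factor $1+5q/4$ and increases the gravitational-wave frequency. We also give conditions under which a mixed bar does grow, and show that viscous rotating polytropes containing a condensate are unstable at all sufficiently large $m$.
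\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating fluid that spins fast enough does not remain axisymmetric. Along the Maclaurin sequence the $m=2$ bar mode is secularly unstable once the ratio of rotational to binding energy exceeds $0.1375$, and dynamically unstable above $0.2738$~\cite{EFE}. Relativistic, differentially rotating neutron stars behave similarly and can also develop a one-arm ($m=1$) instability~\cite{Baiotti,Review}. Both deformations are sources of gravitational waves.

Di Giovanni \emph{et al.}~\cite{DG} simulated the accretion of an ultralight bosonic cloud by a bar-unstable neutron star. The resulting dark core could suppress the $m=2$ mode, but no model became stable. Instead, the fluid and the core moved off centre in antiphase and formed a mixed bar. A one-arm mode had also been seen in mergers of stars with bosonic cores~\cite{Bezares}. Reference~\cite{DG} asked whether other stellar models or boson masses allow the bar to be quenched with no $m=1$ deformation, and called for a stability study of stationary mixed stars.

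Rotating equilibria with a dark component have since been computed~\cite{Mourelle,Cipriani,Fakhry}, and the oscillations of nonrotating ones have been studied~\cite{Alvarez,Lazarte,Zheng}. The stability of the rotating models is still listed as open in~\cite{Fakhry}, and we know of no answer to the question of~\cite{DG}. The closest analytical result is that of Durisen~\cite{Durisen}, who followed Ostriker and Peebles~\cite{OP} and showed that a \emph{rigid} uniform halo can remove the dynamical bar instability of a Maclaurin spheroid. The field of a surrounding ring has been treated in a similar way~\cite{Ring}. A fixed potential cannot describe a mixed bar, however, and a responsive halo can itself drive a bar~\cite{Sellwood}.

Here we answer the question affirmatively in Newtonian gravity, keeping all degrees of freedom of the fluid and of the field. Theorem~\ref{thm:heavy} shows that a heavy compact core stabilizes both $m=1$ and $m=2$ for any angular momentum of the fluid. Theorem~\ref{thm:light} gives the sharp first-order effect of a light core. Both rest on a stability criterion, Theorem~\ref{thm:crit}, which extends the classical energy method~\cite{LBO,FS} to fermion-boson stars. Theorem~\ref{thm:generic} shows that for viscous polytropes the stabilization cannot extend to all $m$. Our stars rotate uniformly, so these results do not cover the particular models evolved in~\cite{DG}.

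Section~\ref{sec:form} derives the perturbation equations and Section~\ref{sec:eq} constructs the equilibria. Section~\ref{sec:tools} contains the stability tools, Section~\ref{sec:res} the results, and Section~\ref{sec:conc} our conclusions. The longer proofs are in two appendices. We set $G=M_F=R_0=1$, where $M_F$ is the fluid mass and $R_0$ the radius of the isolated nonrotating star. The boson mass divided by $\hbar$ is $\mu$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Formalism}
\label{sec:form}

\subsection{Equations of motion}

The Newtonian limit of the Einstein-Klein-Gordon-Euler system is
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho v)=0, &&\partial_tv+v\cdot\nabla v=-\nabla(h+\Phi),\\
&i\partial_t\psi=-\frac{\nabla^2\psi}{2\mu}+\mu\Phi\psi, &&\Phi=-\cK(\rho+|\psi|^2).
\end{align}
Here $h$ is the specific enthalpy and $\cK f=|\bx|^{-1}*f$. We write $\Phi=\Phi_F+\Phi_B$ for the fluid and bosonic parts, and $W(f)=\int\bar f\,\cK f$. We use two equations of state. The \emph{liquid} has constant density $\rho_0=3/4\pi$. The \emph{polytrope} has $P=K\rho^2$, as in~\cite{DG}, with $K=2/\pi$ in our units. A \emph{viscous} fluid has constant positive shear and bulk viscosities, of any size, and a stress-free surface.

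Our equilibria are axisymmetric and even in $z$. The fluid rotates with uniform angular velocity $\Omega>0$, so viscosity does not affect them. Its angular momentum is $j=I\Omega$, where $I=\int\rho\varpi^2$ and $\varpi$ is the cylindrical radius. The field is $\psi=ue^{i\varepsilon t}$ with $u>0$, $\varepsilon>0$ and $\int u^2=q$. The total mass is $M=1+q$. The equilibrium equations are
\begin{equation}
Hu=0,\qquad H=-\frac{\nabla^2}{2\mu}+\mu\Phi+\varepsilon,\qquad h=V-V_s,\qquad V=-\Phi+\tfrac12\Omega^2\varpi^2,
\label{eq:eq}
\end{equation}
where $V_s$ is the value of $V$ on the stellar surface. Since $u$ is the ground state of $H$, the lowest level $E_m$ of $H$ with azimuthal number $m\neq0$ is positive. The Coulomb tail of $\Phi$ gives $E_m<\varepsilon$.

All results also hold for a nonrelativistic Proca field with constant polarization. Perturbations orthogonal to that polarization do not change the density at first order, and they evolve unitarily under $H$.

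\subsection{Linear perturbations}

Write $\psi=(u+a+ib)e^{i\varepsilon t}$. Then $\partial_ta=Hb$ and $\partial_tb=-Ha-\mu u\,\delta\Phi$. We eliminate $b$, take perturbations proportional to $e^{im\varphi}$ with $m\ge1$, and pass to the frame of the fluid. With $\delta v=\dot\xi$ and $\delta\rho=-\nabla\cdot(\rho\xi)$, the inviscid equations are
\begin{equation}
\ddot\xi+2\Omega\hat z\times\dot\xi+\nabla(\delta h+\delta\Phi)=0,\qquad
H^{-1}(\partial_t-im\Omega)^2a+Ha+\mu u\,\delta\Phi=0,
\label{eq:lin}
\end{equation}
where $\delta\Phi=-\cK(\delta\rho+2ua)$.

We define a measure $\nu$ by $\delta\rho\,d^3x=\delta h\,d\nu$. For the polytrope, $d\nu=d^3x/2K$ inside the star. For the liquid, $\nabla\cdot\xi=0$, $\delta\rho$ is a surface layer, and $d\nu=\rho_0\,dS/|\nabla V|$ on the surface.

Let $X=(\xi,a)$. Multiplying the two equations by $\rho$ and $2/\mu$ and testing with a pair $Y$ gives
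\begin{equation}
\cT(Y,\ddot X)+(\cG+\cD)(Y,\dot X)+Q_m(Y,X)=0 .
\label{eq:weak}
\end{equation}
The forms are antilinear in their first argument, $\cD\ge0$ is the viscous dissipation, and on the diagonal
\begin{align}
\cT(X)&=\int\rho|\xi|^2+\frac2\mu\langle a,H^{-1}a\rangle,\\
\cG(X)&=2\Omega\int\rho\,\bar\xi\cdot(\hat z\times\xi)-\frac{4im\Omega}{\mu}\langle a,H^{-1}a\rangle,\\
Q_m(X)&=\|\delta h\|_\nu^2+\frac2\mu\langle a,(H-m^2\Omega^2H^{-1})a\rangle-W(\delta\rho+2ua),
\label{eq:Q}
\end{align}
with $\|\delta h\|_\nu^2=\int|\delta h|^2d\nu$. The negative term proportional to $m^2\Omega^2$ appears because the condensate does not rotate with the fluid. As $\cG$ is anti-Hermitian,
\begin{equation}
\frac{d}{dt}\bigl[\cT(\dot X)+Q_m(X)\bigr]=-2\cD(\dot X).
\label{eq:energy}
\end{equation}
For a mode $X\propto e^{st}$ we write $s=-i(\omega-m\Omega)$. Then $\omega$ is the inertial frequency and $\gamma={\rm Re}\,s={\rm Im}\,\omega$ is the growth rate.

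\subsection{Motion of the centre of mass}

The sector $m=1$ contains the translation $\tau=(\bd,-\bd\cdot\nabla u)$, where $\bd=(\hat x+i\hat y)/\sqrt2$. Define the dipole $p(X)=\int\bar\bd\cdot\bx\,(\delta\rho+2ua)$, so that $p(\tau)=M$.

Differentiating Eq.~\eqref{eq:eq} shows that $\tau$ satisfies $\delta h+\delta\Phi=-\Omega^2\bd\cdot\bx$ and $Ha+\mu u\,\delta\Phi=0$. Also $H(u\,\bd\cdot\bx)=-\bd\cdot\nabla u/\mu$ and $\bar\bd\cdot(\hat z\times\xi)=-i\bar\bd\cdot\xi$. Therefore
\begin{equation}
\cT(\tau,X)=p(X),\qquad \cG(\tau,X)=-2i\Omega\, p(X),\qquad \cD(\tau,X)=0,\qquad Q_1(\tau,X)=-\Omega^2p(X).
\label{eq:tau}
\end{equation}
Equation~\eqref{eq:weak} then gives $(\partial_t-i\Omega)^2p=0$, which is uniform motion of the centre of mass. We remove this motion by imposing $p=0$. It is convenient to define
\begin{equation}
\hat Q_1(X)=Q_1\bigl(X-p(X)\tau/M\bigr)=Q_1(X)+\frac{\Omega^2}{M}|p(X)|^2,
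\label{eq:Qhat}
\end{equation}
which does not change when a multiple of $\tau$ is added to $X$. We put $\hat Q_m=Q_m$ for $m\ge2$. The fluid part of the form is $Q_m^F(\delta\rho)=\hat Q_m(\xi,0)$.

\section{Equilibrium models}
\label{sec:eq}

\subsection{The bosonic core}

A self-bound core has size $L=1/(\mu^2q)$. Put $u(\bx)=q^{1/2}L^{-3/2}\tilde u(\bx/L)$, and scale $a$ in the same way. Then
\begin{equation}
H=\mu^3q^2\tilde H,\qquad \tilde H=-\tfrac12\nabla^2-\cK\tilde u^2+\frac{\Phi_F}{(\mu q)^2}+\tilde\varepsilon .
\end{equation}

We use two known facts about the isolated Newtonian boson star. First, the energy $\frac12\int|\nabla\tilde u|^2-\frac12W(\tilde u^2)$ at unit mass has a positive radial minimizer $u_0$, unique up to translation and phase. Minimizing sequences converge to it in the Sobolev space $H^1$, up to these symmetries~\cite{Lieb,Lions}. Second, if $H_0$ is the corresponding operator $\tilde H$, then
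\begin{equation}
\langle f,H_0f\rangle-2W(u_0f)\ge c\|f\|_{H^1}^2\qquad\text{for } f\perp u_0,\ xu_0,\ yu_0,\ zu_0 .
\label{eq:Lenz}
\end{equation}
This is Theorem~4 of~\cite{Lenzmann} and the remarks that follow it.

\begin{lemma}\label{lem:core}
Fix $q>0$ and a bound on $|\Phi_F|$. For large $\mu$, the equations $Hu=0$, $\int u^2=q$ have exactly one real, axisymmetric, even solution with $\tilde u$ near $u_0$. It is positive and depends continuously on $\Phi_F$. As $\mu\to\infty$, uniformly in $\Phi_F$, we have $\tilde u\to u_0$ in $H^1$ and $\tilde u(\by)\le Ce^{-c|\by|}$. Moreover $\Phi_B\to-q/r$ in $L^2_{\rm loc}$, and in $C^1$ away from the origin.
\end{lemma}

\emph{Proof.} The term $\Phi_F/(\mu q)^2$ tends to zero uniformly. By Eq.~\eqref{eq:Lenz}, $u_0$ is a nondegenerate constrained minimum in the symmetric class, so the implicit function theorem applies. The potential in $\tilde H$ converges uniformly to that in $H_0$, whose ground state is simple and isolated. Hence $\tilde u$ is the ground state of $\tilde H$. The potential exceeds a positive constant outside a fixed ball, so the comparison principle gives the exponential bound. The limits of $\Phi_B$ follow because $L\to0$. \hfill$\square$

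\subsection{Heavy cores}

The first two families are not small perturbations of an isolated star. They are constructed in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:heavy}
Let $j>0$. In each of the following cases an equilibrium with parameters $(j,q)$ exists for all large $\mu$. Its core is that of Lemma~\ref{lem:core}, its surface is a $C^1$ graph $r=r_s(\bn)$ over the unit sphere, and $\Omega$ is bounded independently of $\mu$.

(a) The liquid with $q\ge9/2+23j^2$. Here $1/2<r_s<4/3$, and $-\partial_rV\ge\frac{11}{10}r$ on the surface.

(b) The polytrope with $q\ge C_0(1+j^4)$, where $C_0>1$ is an absolute constant. Here $r_s<q^{-1/2}$.
\end{lemma}

\subsection{Light cores}
\label{sec:light}

The third family consists of liquid stars near the Maclaurin sequence. We describe their shapes as
\begin{equation}
S=A\,\{\by:\ |\by|^3<1+3f(\by/|\by|)\},\qquad A={\rm diag}(a_1,a_2,a_3),\qquad\det A=1.
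\end{equation}
For a Maclaurin spheroid ($q=0$), the second variation of the energy is diagonal in the spherical harmonics $Y_{\ell m}$ of $f$. The coefficient $(2,1)$, and all coefficients with $\ell\ge3$ and $m\le2$, are positive for eccentricities $0<e<0.96937$. At the upper value the coefficient $(3,1)$ vanishes~\cite{Lyttleton,CKST}. We keep $j$ in a compact interval corresponding to this range. The interval may contain the secular and dynamical bar thresholds~\cite{EFE},
\begin{equation}
j_s\simeq0.304\quad(e=0.81267),\qquad j_d\simeq0.509\quad(e=0.95289).
\end{equation}

First replace the core by a point mass $q$ at the origin. Equilibria are then critical points of
\begin{equation}
\cF=\frac{j^2}{2I}-\frac12W(\rho)+q\Phi_F(0).
\end{equation}
We solve $V=V_s$ on the surface by perturbation, following Lichtenstein~\cite{Licht}. At fixed volume and $j$, this is a $C^1$ equation on continuous, axisymmetric, even graphs. Its linearization at $q=0$ is multiplication by a nonvanishing function plus a compact operator. It is also injective. Indeed, the coefficients with $\ell\ge4$ are positive, and along the spheroids $\partial_e^2\cF=jI'(e)j'(e)/I^2>0$. The implicit function theorem gives a solution within $O(q)$ of the spheroid. We choose $A$, with $a_1=a_2$, so that $f=O(q)$ has no harmonics with $\ell\le2$.

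The same argument applies to any symmetric external potential that is $C^1$-close to $-q/r$ near the surface. With Lemma~\ref{lem:core} we obtain, for large $\mu$, a continuous map $S\mapsto\Phi_F\mapsto u\mapsto\Phi_B\mapsto S'$ of a small ball of graphs into itself. Its image is bounded in $C^1$, so Schauder's theorem gives a fixed point. This is an equilibrium with a true bosonic core, and it tends to the point-mass solution as $\mu\to\infty$.

We now expand $\cF$. For every $A$, the interior potential of the ellipsoid and $\varpi^2$ are quadratic in $\by$. They are therefore orthogonal to $f$ on the unit sphere, and $W(\rho)$ and $I$ have no term linear in $f$. For the ellipsoid itself~\cite{EFE},
\begin{equation}
\frac12W(\rho)=\frac{3}{10}N(A),\qquad-\Phi_F(0)=\frac34N(A),\qquad N(A)=\int_0^\infty\frac{dt}{\prod_i(a_i^2+t)^{1/2}} .
\end{equation}
The two quantities are proportional, which gives
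\begin{equation}
\cF=\frac{j^2}{2I(A)}-\frac{3}{10}G_qN(A)+O\bigl(\|f\|_\infty^2+q\|f\|_\infty\bigr),\qquad G_q=1+\frac52q .
\label{eq:Geff}
\end{equation}
The error bound also holds for derivatives with respect to $A$. The reason is that $A$ enters the potential through the kernel $|A(\by-\by')|^{-1}$, whose $A$-derivatives are again homogeneous of degree $-1$.

The bar deformation $a_{1,2}\to a_{1,2}e^{\pm t}$ is generated by the real part of
\begin{equation}
X_b=(\xi_b,0),\qquad \xi_b=\tfrac12\nabla(x+iy)^2 .
\end{equation}
Define $\kappa=Q_2(X_b)/\cT(X_b)$ and $\Delta=\Omega^2+\kappa$. For a point mass, $Q_2^F$ is the second variation of $\cF$, so $\kappa=\partial_t^2\cF/I$. Let a subscript M denote the Maclaurin value as a function of $j$. Equation~\eqref{eq:Geff} shows that, for large enough $\mu$,
\begin{equation}
\Omega=G_q^{1/2}\,\Omega_{\rm M}(j_q)+O(q^2),\qquad
\kappa=G_q\,\kappa_{\rm M}(j_q)+O(q^2),\qquad j_q=j\,G_q^{-1/2}.
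\label{eq:scale}
\end{equation}
The Maclaurin bar modes obey $(\omega-\Omega_{\rm M})^2=\Delta_{\rm M}$. The functions $\kappa_{\rm M}$ and $\Delta_{\rm M}$ decrease through simple zeros at $j_s$ and $j_d$, respectively~\cite{EFE}.

\section{Analytical tools}
\label{sec:tools}

Let $\|X\|^2=\|\delta h\|_\nu^2+\|a\|_{H^1}^2$. We call the sector $m$ \emph{stable} if, for every solution, $\cT(\dot X)+\|X\|^2$ stays below a fixed multiple of its initial value. We call $\hat Q_m$ \emph{coercive} if $\hat Q_m(X)\ge c\|X\|^2$. For $m=1$ these notions, and the kernel of $\hat Q_1$, refer to the subspace $p=0$.

\begin{theorem}\label{thm:crit}
(a) If $\hat Q_m$ is coercive, the sector $m$ is stable, with or without viscosity.

(b) Consider a viscous polytrope filling a connected Lipschitz domain, with $m\Omega<\varepsilon$. Suppose that, on equatorially symmetric perturbations, $\hat Q_m$ has no kernel and takes a negative value. Then there is an exponentially growing mode.
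\end{theorem}

Part (a) follows from Eq.~\eqref{eq:energy}. Part (b) is proved in Appendix~\ref{app:B}. The next lemma controls the response of a compact core.

\begin{lemma}\label{lem:red}
Consider equilibria as in Lemma~\ref{lem:core}. Suppose that $\int r^{-2}d\nu\le C$, and that $Q_m^F\ge c\|\delta h\|_\nu^2$ for the values of $m$ considered, with constants independent of $\mu$ and $m$. Then for large $\mu$ the form $\hat Q_m$ is coercive whenever $m\Omega\le c_0\mu^3q^2$, where $c_0>0$ is an absolute constant. For $m\ge2$ the same holds with $\delta\rho$ restricted to a subspace.
\end{lemma}

\emph{Proof.} For $m=1$, add a multiple of $\tau$ to $X$ so that the bosonic dipole vanishes. This does not change $\hat Q_1$, and it makes $p$ the dipole of the fluid alone. For every $m$, $\tilde a$ is now orthogonal to $\tilde u$ and to $\by\tilde u$. The purely bosonic part of Eq.~\eqref{eq:Q} equals
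\begin{equation}
2\mu^2q^3\Bigl[\langle\tilde a,\tilde H\tilde a\rangle-2W(\tilde u\tilde a)-\Bigl(\frac{m\Omega}{\mu^3q^2}\Bigr)^2\langle\tilde a,\tilde H^{-1}\tilde a\rangle\Bigr].
\end{equation}
The operator $\tilde H^{-1}$ is uniformly bounded for $m\ne0$. By Eq.~\eqref{eq:Lenz} and Lemma~\ref{lem:core}, the bracket is at least $c\|\tilde a\|^2_{H^1}$ if $c_0$ is small and $\mu$ is large.

The decay of $\tilde u$ and the Cauchy-Schwarz inequality give $|\cK(2ua)|\le Cq\|\tilde a\|_{2}/r$. This bounds the cross term in $W$, and so
\begin{equation}
\hat Q_m\ge c\|\delta h\|_\nu^2-Cq\|\delta h\|_\nu\|\tilde a\|_{2}+c\mu^2q^3\|\tilde a\|_{H^1}^2
\ge\frac c2\bigl(\|\delta h\|_\nu^2+\mu^2q^3\|\tilde a\|^2_{H^1}\bigr)
\label{eq:coer}
\end{equation}
for large $\mu$. For $m=1$, the bounded map $X\mapsto X-p(X)\tau/M$ returns us to the subspace $p=0$. \hfill$\square$

\section{Results}
\label{sec:res}

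\subsection{Complete quenching by a heavy core}

\begin{theorem}\label{thm:heavy}
Let $j>0$. Take $q\ge9/2+23j^2$ for the liquid, or $q\ge C_0(1+j^4)$ for the polytrope. For all sufficiently large $\mu$, the equilibrium of Lemma~\ref{lem:heavy} is stable, with or without viscosity, in every sector
\begin{equation}
1\le m\le c_0\mu^3q^2/\Omega .
\end{equation}
The upper limit tends to infinity with $\mu$. In particular, neither a bar nor a mixed bar can grow.
\end{theorem}

For $j>j_d$, the Maclaurin spheroid with the same fluid mass, density and angular momentum is dynamically unstable. The theorem applies however far $j$ lies above that threshold.

\emph{Proof.} Suppose that, for some $\theta<1$ and all $F$ with azimuthal number $m\ge1$,
\begin{equation}
4\pi\int|F|^2d\nu\le\theta\int|\nabla F|^2 .
\label{eq:trace}
\end{equation}
Take $F=\cK\delta\rho$. Then $W(\delta\rho)=\int\bar F\delta h\,d\nu=\frac1{4\pi}\int|\nabla F|^2$, and Cauchy-Schwarz gives $W(\delta\rho)\le\theta\|\delta h\|_\nu^2$. The dipole term in Eq.~\eqref{eq:Qhat} is nonnegative, so $Q_m^F\ge(1-\theta)\|\delta h\|_\nu^2$ for all $m\geq 1$. Lemma~\ref{lem:heavy} bounds $\int r^{-2}d\nu$. By Lemma~\ref{lem:red} and Theorem~\ref{thm:crit}(a), it therefore suffices to prove Eq.~\eqref{eq:trace}.

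Since $F$ has zero mean on spheres,
\begin{equation}
\int|\nabla F|^2\ge\int d\bn\int_0^\infty\bigl(r^2|\partial_rF|^2+2|F|^2\bigr)dr ,
\label{eq:rays}
\end{equation}
where $d\bn$ is the element of solid angle. We estimate each ray separately.

For the liquid, fix the value of $F$ at $r_s(\bn)$. The radial integral is smallest for $F\propto r$ inside and $F\propto r^{-2}$ outside, and it then equals $3r_s|F(r_s\bn)|^2$. By Lemma~\ref{lem:heavy}(a),
\begin{equation}
4\pi\,d\nu=\frac{3r_s^2\,d\bn}{|\partial_rV|}\le\frac{10}{11}\,3r_s\,d\bn .
\end{equation}
This proves Eq.~\eqref{eq:trace} with $\theta=10/11$.

For the polytrope, $4\pi\,d\nu=\pi^2d^3x$ on a subset of the ball of radius $R=q^{-1/2}$. The radial integral in Eq.~\eqref{eq:rays} is at least $(\pi/R)^2\int_0^Rr^2|F|^2dr$. The minimizer is the spherical Bessel function $j_1(\pi r/R)$, which is positive and joins with continuous slope to a multiple of $r^{-2}$ at $r=R$. Hence $\theta=R^2=1/q$. \hfill$\square$

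\subsection{Dynamics with a light core}

\begin{theorem}\label{thm:light}
Consider the equilibria of Section~\ref{sec:light}, with $q$ small and $\mu\ge\mu_*(j,q)$. Let $\Omega$, $\kappa$ and $\Delta=\Omega^2+\kappa$ be as in Eq.~\eqref{eq:scale}. The constants below do not depend on $q$ or $\mu$.

(a) The sector $m=1$ is stable, with or without viscosity.

(b) If $\kappa>Cq^2$, the same is true of the sector $m=2$.

(c) Without viscosity, every growing $m=2$ mode satisfies
\begin{equation}
\bigl|(\omega-\Omega)^2-\Delta\bigr|\le Cq^2/\gamma .
\label{eq:disp}
\end{equation}
If $\Delta>0$, then $\gamma\le Cq\,\Delta^{-1/4}$. If $\Delta<-Cq^{4/3}$, there is a mode with $\gamma\ge\frac12|\Delta|^{1/2}$.
\end{theorem}

\emph{Proof of (a).} Write a fluid perturbation as a multiple of the fluid translation $\tau_F=(\bd,0)$ plus a part with $p=0$. At $q=0$ the second part contains only harmonics with $\ell\ge2$, so $Q_1^F$ is coercive on it.

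This persists for small $q$, because the form depends continuously on the surface and on $\nabla V$, in operator norm on $L^2(S^2)$. For the term $W$, note that its kernel is bounded by $C/|\bn-\bn'|$ and converges uniformly away from the diagonal.

For a fluid perturbation $X$, the computation behind Eq.~\eqref{eq:tau} gives
\begin{equation}
\hat Q_1(\tau_F,X)=\int\delta\rho\;\bar\bd\cdot\Bigl(\nabla\Phi_B-\frac{q\Omega^2}{M}\bx\Bigr)=O(q)\,\|\delta h\|_\nu .
\end{equation}
Setting $X=\tau_F$ and integrating by parts, we find
\begin{equation}
\hat Q_1(\tau_F)=\int u^2\,\partial_x^2\Phi_F-\frac{q\Omega^2}{M}.
\label{eq:spring}
\end{equation}
For large $\mu$ this equals $q\,[\partial_x^2\Phi_F(0)-\Omega^2]_{\rm M}+O(q^2)$. The bracket is $-\partial_x^2h(0)$ for the Maclaurin spheroid, which is positive. The positive term of order $q$ dominates the square of the cross term, which is of order $q^2$. Thus $Q_1^F$ is coercive on all fluid perturbations, and Lemma~\ref{lem:red} applies.

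\emph{Proof of (b) and (c).} Write $X=\alpha X_b+X_\perp$ with $\cT(X_b,X_\perp)=0$. We have
\begin{equation}
\cT(X_b,X)=\tfrac12\int\delta\rho\,(x-iy)^2,\qquad\cG(X_b,X)=-2i\Omega\,\cT(X_b,X).
\end{equation}
At $q=0$, $X_\perp$ therefore contains only harmonics with $\ell\ge3$. By continuity and Lemma~\ref{lem:red}, Eq.~\eqref{eq:coer} holds for $X_\perp$. The two parts are coupled only through $Q_2$, and we claim that
\begin{equation}
|Q_2(X_b,X_\perp)|\le Cq\,Q_2(X_\perp)^{1/2}.
\label{eq:mix}
\end{equation}

The fluid contribution is the integral of $\delta\rho_\perp$ against the conjugate of the surface function
\begin{equation}
\delta h_b+\delta\Phi_b=\xi_b\cdot\nabla\Phi_B-\Omega^2(x+iy)^2+\rho_0\int_S\frac{[\xi_b(\bx)-\xi_b(\bx')]\cdot(\bx-\bx')}{|\bx-\bx'|^3}\,d^3x' .
\end{equation}
At $q=0$ this is a multiple of $(x+iy)^2$, which is orthogonal to $\delta\rho_\perp$. The kernel is homogeneous of degree $-1$. Hence the integral is Lipschitz in $\bx$ and changes by $O(q)$ when the surface moves by $O(q)$. The other terms also change by $O(q)$. The bosonic contribution is $O(q)\|\tilde a\|_2$, as in Lemma~\ref{lem:red}. With Eq.~\eqref{eq:coer} and $\mu^2q^3\ge1$, this proves Eq.~\eqref{eq:mix}.

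It follows that
\begin{equation}
Q_2(X)\ge(\kappa-Cq^2)|\alpha|^2\cT(X_b)+\tfrac12Q_2(X_\perp),
\end{equation}
which gives (b). It also gives $Q_2\ge-C\cT$. A growing inviscid mode has $|s|^2\cT+Q_2=0$ by Eq.~\eqref{eq:energy}, so $|s|\le C$.

Now test Eq.~\eqref{eq:weak} with $sX_\perp$ and take the real part:
\begin{equation}
\gamma\bigl[|s|^2\cT(X_\perp)+Q_2(X_\perp)\bigr]\le|s\alpha|\,|Q_2(X_b,X_\perp)| .
\label{eq:perp}
\end{equation}
Thus $Q_2(X_\perp)^{1/2}\le Cq|\alpha|/\gamma$, and $\alpha\neq0$. Testing with $X_b$ gives the virial equation
\begin{equation}
\bigl[\Delta-(\omega-\Omega)^2\bigr]\alpha\,\cT(X_b)+Q_2(X_b,X_\perp)=0,
\label{eq:virial}
\end{equation}
and Eq.~\eqref{eq:disp} follows. For $\Delta>0$, both factors $|\omega-\Omega\pm\sqrt\Delta|$ are at least $\gamma$, and one is at least $\sqrt\Delta$. Hence $\gamma^2\sqrt\Delta\le Cq^2$.

For the last claim, note that the left side of Eq.~\eqref{eq:perp} is positive definite when $\gamma>0$. By the Lax-Milgram theorem, $X_\perp/\alpha$ is then an analytic function of $\omega$, and the modes are the zeros of Eq.~\eqref{eq:virial}. Let $\gamma_0=|\Delta|^{1/2}$. On the circle $|\omega-\Omega-i\gamma_0|=\gamma_0/2$, the bracket has modulus at least $3\gamma_0^2/4$ and the remainder is $O(q^2/\gamma_0)$. Rouch\'e's theorem gives a zero inside when $\gamma_0^3>Cq^2$. \hfill$\square$

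To first order, both bar thresholds thus move by the same factor:
\begin{equation}
j_s\to j_s\bigl(1+\tfrac54q\bigr),\qquad j_d\to j_d\bigl(1+\tfrac54q\bigr).
\end{equation}
For the dynamical threshold the precise meaning is as follows. An isolated star with $j=j_d(1+\delta)$, $\delta\ll1$, has a growth rate of order $\delta^{1/2}$. Give it a core with $q/\delta$ fixed. If $q/\delta<4/5$, a growth rate of that order survives. If $q/\delta>4/5$, any remaining $m=2$ growth rate is $O(\delta^{3/4})$. We have not shown that this remainder vanishes. In neither case is there an $m=1$ instability.

As a check on $G_q$, consider a nonrotating liquid sphere with a central point mass. Its quadrupole mode has $\omega^2=2(1+q-\frac35)$, which is exactly $\frac45G_q$.

\subsection{The mixed bar and higher modes}

Equation~\eqref{eq:spring} holds for any equilibrium. Up to an overall translation, $\tau_F$ displaces the fluid and the bosons in antiphase, so it is the linear form of the mixed bar of~\cite{DG}. It has negative energy if
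\begin{equation}
\Omega^2>\Bigl(1+\frac1q\Bigr)\int u^2\,\partial_x^2\Phi_F .
\label{eq:mb1}
\end{equation}
A second trial function is $X=(0,a)$ with $Ha=E_1a$. Equation~\eqref{eq:tau} and Cauchy-Schwarz give $|p|^2\le q\,\cT(X)$, so $\hat Q_1\le(E_1^2-\Omega^2/M)\cT(X)$. This is negative if
\begin{equation}
\Omega^2>(1+q)E_1^2 .
\label{eq:mb2}
\end{equation}
Under the hypotheses of Theorem~\ref{thm:crit}(b), either inequality implies a growing $m=1$ mode. In words, the mode grows when the fluid rotates faster than the two components oscillate about each other.

This suggests a reading of the simulations, which we offer as an interpretation and not as a theorem. A light compact core oscillates with squared frequency $\partial_x^2\Phi_F(0)\simeq\Omega_c^2-\partial_x^2h(0)$, where $\Omega_c$ and $h$ are the central angular velocity and the enthalpy of the host star. The model discussed most fully in~\cite{DG} is toroidal, so $\partial_x^2h(0)>0$ and the core is slower than the fluid around it. The stars of Theorem~\ref{thm:light} have the opposite sign.

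Finally, the upper limit on $m$ in Theorem~\ref{thm:heavy} cannot be dropped for viscous polytropes.

\begin{theorem}\label{thm:generic}
Consider any viscous polytropic equilibrium filling a connected Lipschitz domain, with arbitrary positive $\Omega$, $q$ and $\mu$. It has an exponentially growing mode for every sufficiently large $m$.
\end{theorem}

The proof is in Appendix~\ref{app:B}. The mechanism is Zel'dovich's rotational superradiance~\cite{Zeld}, which was applied to stars in~\cite{CBR} through direct absorption of the bosons. Here the only coupling is gravity. The statement parallels the generic gravitational-wave instability of Friedman and Schutz~\cite{FS}. We give no lower bound on the growth rates, which may be astrophysically negligible.

\subsection{Gravitational-wave emission}

For the stars of Theorems~\ref{thm:heavy} and \ref{thm:light}(b), the nonaxisymmetric quadrupole moment is bounded by the initial perturbation, so no growing bar signal is emitted.

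For a light core at fixed $j>j_d$ the bar survives. The imaginary part of Eq.~\eqref{eq:disp} gives ${\rm Re}\,\omega=\Omega+O(q^2/\gamma^2)$. By Eq.~\eqref{eq:scale} and $\Omega_{\rm M}=j/I_{\rm M}$, the frequency $f_{\rm GW}={\rm Re}\,\omega/2\pi$ during the linear growth satisfies
\begin{equation}
\frac{f_{\rm GW}(j,q)}{f_{\rm GW}(j,0)}=1+\frac{5q}{4}\,\frac{d\ln I_{\rm M}}{d\ln j}+O(q^2).
\end{equation}
Since $I_{\rm M}$ increases with $j$, the core raises the frequency. This is the sign of the shift reported in~\cite{DG}.

\section{Conclusions}
\label{sec:conc}

A dynamical bosonic core can remove the bar-mode instability without replacing it by a one-arm mode. In Newtonian gravity this is possible for every angular momentum, both for homogeneous stars and for $\Gamma=2$ polytropes. Near the Maclaurin sequence a light compact core does not excite $m=1$, and it raises the bar thresholds by the factor $1+5q/4$. With viscosity, a mixed bar grows under Eq.~\eqref{eq:mb1} or \eqref{eq:mb2} and the hypotheses of Theorem~\ref{thm:crit}(b), and polytropes are always unstable at large $m$.

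These results have definite limits. They are linear, concern $m\neq0$, and assume uniform rotation. We have not computed how large $\mu$ must be. Our condition for the exact quenching of a dynamically unstable liquid star requires $q\gtrsim10$. It is not optimized, and such a core would lie outside the Newtonian regime at the compactness of a real neutron star. For small $q$ we have bounded, but not excluded, a residual $m=2$ growth between the two thresholds. Differential rotation and general relativity remain open. Our analysis points to marginally unstable stars with a central pressure maximum and a compact core as the natural candidates for relativistic simulations.

\appendix

\section{Construction of the heavy-core equilibria}
\label{app:A}

We prove Lemma~\ref{lem:heavy} by the variational method of~\cite{AB,Li,McCann}. The fluid is confined to a ball $B_R$, and we then show that it does not touch the boundary. Take $R=4/3$ for the liquid and $R=q^{-1/2}$ for the polytrope. Minimize
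\begin{equation}
\frac{j^2}{2I(\rho)}+K\int\rho^2+\frac{1}{2\mu^2}\int|\nabla u|^2-\frac12W(\rho+u^2)
\label{eq:var}
\end{equation}
over axisymmetric $\rho,u\ge0$ with $\int\rho=1$, $\int u^2=q$ and $\rho=0$ outside $B_R$. For the liquid, set $K=0$ and require $\rho\le\rho_0$.

\emph{Existence of a minimizer.} We have $\|\,|\bx-\bx'|^{-1}\|_{L^2(B_R)}\le(4\pi R)^{1/2}$ for every $\bx'$. Hence
\begin{equation}
|\Phi_F|\le(4\pi R)^{1/2}\|\rho\|_2 .
\label{eq:PhiF}
\end{equation}
Together with $W(u^2)\le C\|\nabla u\|_2$, this bounds minimizing sequences in $L^2\times H^1$.

Steiner symmetrization in $z$ does not raise the energy, so we may take $\rho$ and $u$ even and nonincreasing in $|z|$. A distant unit cube then has many disjoint rotated or vertically shifted copies that contain at least as much mass. Its mass is therefore uniformly small, and $u$ converges along a subsequence in $L^{12/5}$. Thus $W$ converges.

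No bosonic mass is lost in the limit. The $u$-dependent part of the limiting energy is negative, because a dilute cloud of mass $q$ already has negative energy. It is also concave under $u^2\to tu^2$, so restoring any missing mass would take the energy below its infimum.

The minimizer satisfies $Hu=0$. With $\Omega=j/I$, it satisfies $2K\rho=(V-V_s)_+$ in $B_R$ for the polytrope. For the liquid, $\rho=\rho_0$ where $V>V_s$ and $\rho=0$ where $V<V_s$.

In both cases $|\Phi_F|$ is bounded independently of $\mu$, as shown below. Minimality in $u$ then makes $\tilde u$ a minimizing sequence for the isolated boson star as $\mu\to\infty$, and the symmetry centres it. Hence $u$ is the solution of Lemma~\ref{lem:core}. The errors $o(1)$ below refer to this limit.

\emph{The liquid.} Replace $\rho$ by the uniform unit ball and $u$ by its radial rearrangement. By the rearrangement inequalities, the last two terms of Eq.~\eqref{eq:var} do not increase. Minimality therefore requires $I\ge2/5$, so $\Omega^2\le25j^2/4$.

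Next, $-\Phi_F\le3/2$ everywhere, and $-\Phi_F\ge1/(1+R)=3/7$ on $B_1$. Also
\begin{equation}
|\nabla\Phi_F|\le\tfrac35\,5^{1/3}<1.03 .
\end{equation}
Indeed, at fixed volume $4\pi/3$, the attraction $\rho_0\int r^{-2}\cos\vartheta\,d^3x$ is largest for the body $r^2<5^{2/3}\cos\vartheta$. It follows that
\begin{equation}
\min_{r\le1}V-\max_{r=R}V\ge\Bigl(q+\frac37\Bigr)-\Bigl(\frac{3q}4+\frac32+\frac{50}{9}j^2\Bigr)-o(1)=\frac q4-\frac{15}{14}-\frac{50}9j^2-o(1),
\end{equation}
which is positive for $q\ge9/2+23j^2$ and large $\mu$.

If $V_s\le\max_{r=R}V$, the liquid would fill a neighbourhood of the closed unit ball, and its mass would exceed $1$. So the star does not reach $r=R$. It must contain a point with $r\ge1$, which gives $V_s\le q+\frac32+\frac{50}9j^2+o(1)$. Since $V\ge2q-o(1)$ for $r\le1/2$, the surface lies in $1/2<r<4/3$. In this shell,
\begin{equation}
-\frac{\partial_rV}{r}\ge\frac q{r^3}-\frac{1.03}{r}-\frac{25}4j^2-o(1)\ge\frac{27q}{64}-0.7725-\frac{25}{4}j^2-o(1)\ge1.12-o(1).
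\end{equation}
Thus $V=V_s$ is a $C^1$ radial graph, and (a) follows.

\emph{The polytrope.} Here $q=R^{-2}$, and both $R$ and $j^2R$ are small if $C_0$ is large. Compare $\rho$ with the uniform density on $B_R$ at fixed $u$, and use Eq.~\eqref{eq:PhiF}. This gives
\begin{equation}
K\|\rho\|_2^2\le CR^{-3}+(q+\tfrac12)(4\pi R)^{1/2}\|\rho\|_2 .
\end{equation}
Hence $\|\rho\|_2=O(R^{-3/2})$ and $\Phi_F=O(R^{-1})$, with absolute constants.

By Cauchy-Schwarz, at most half of the mass lies in $\varpi<cR$ for small $c$. So $I\ge cR^2$, $\Omega=O(j/R^2)$, and $V=-\Phi_B+O(R^{-1}+j^2R^{-2})$ in $B_R$. If $V_s\le\max_{r=R}V$, then
\begin{equation}
1=\int\rho\ge\frac\pi4\int_{B_R}\Bigl(\frac qr-\frac qR\Bigr)-O(R^2+j^2R)-o(1)=\frac{\pi^2}6-O(R^2+j^2R)-o(1).
\end{equation}
This is false for large $C_0$ and $\mu$, so the star lies strictly inside $B_R$.

The mass condition also gives $0<V_s=O(R^{-3})$. The surface therefore lies in a shell $cR<r<R$, near which $\rho=O(R^{-3})$. There the attraction of the core, of order $R^{-4}$, dominates the other forces, which are $O(R^{-2}+j^2R^{-3})$. Hence $\partial_rV<0$, and (b) follows. \hfill$\square$

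\section{Existence of growing modes}
\label{app:B}

Both proofs use the fact that the field cannot oscillate without acting on the fluid.

\begin{lemma}\label{lem:uc}
Suppose $\nabla^2F=8\pi ua$ and $(H-\omega^2H^{-1})a=-\mu uF$. If $F$ vanishes on an open set, then $a=0$.
\end{lemma}

\emph{Proof.} Put $w=\omega^2H^{-1}a$. Then $Ha=w-\mu uF$ and $Hw=\omega^2a$. The triple $U=(F,a,w)$ vanishes on the open set and satisfies $|\nabla^2U|\le C|U|$. By unique continuation~\cite{Aron} it vanishes everywhere. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:crit}(b)}

We restrict to equatorially symmetric perturbations, with $p=0$ if $m=1$. Since $m\Omega<\varepsilon$, the operator $H-m^2\Omega^2H^{-1}$ is coercive on $H^1$ when $\Phi$ is omitted. Restoring $\Phi$ and subtracting $W$ are compact changes. Thus $Q_m$ is a coercive form plus a weakly continuous one.

Choose increasing finite-dimensional spaces of pairs $(\xi,a)$ that contain a negative direction of $Q_m$ and have dense union in $H^1\times H^1$. The resulting $\delta\rho$ are dense in $L^2$, as purely azimuthal displacements show. On the $n$th space, add $\delta_n\cT$ to both $\cD$ and $Q_m$. Choose $\delta_n\downarrow0$ so that $Q_m+\delta_n\cT$ is nondegenerate and still has a negative direction.

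The finite system has no imaginary eigenvalue, and a solution of negative energy cannot decay. It therefore has a mode $X_n$ with $\gamma_n>0$. This is the Kelvin-Tait-Chetaev argument~\cite{KV}. By Eq.~\eqref{eq:energy},
\begin{equation}
\gamma_n\bigl[\cT(s_nX_n)+Q_m(X_n)+\delta_n\cT(X_n)\bigr]=-(\cD+\delta_n\cT)(s_nX_n)<0 .
\label{eq:gal}
\end{equation}

Normalize $\|X_n\|=1$. Since $Q_m(X_n)<0$, the weakly continuous part of $Q_m$ stays away from zero. A subsequence of $(\delta\rho_n,a_n)$ thus has a nonzero weak limit $(\delta\rho,a)$.

Equation~\eqref{eq:gal} bounds $\cT(s_nX_n)$ and $\delta_n\cT(X_n)$. The numbers $s_n$ are also bounded. If $a\neq0$, this follows from the bosonic part of $\cT$. If $\delta\rho\ne0$, it follows by testing $s_n\delta\rho_n=-\nabla\cdot(\rho\,\delta v_n)$ against a smooth function. Then $\cD(s_nX_n)$ is bounded as well.

We can now pass to the limit in Eq.~\eqref{eq:weak}, where the terms in $\delta_n$ disappear. We obtain a nonzero mode with $\gamma\ge0$.

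Suppose $\gamma=0$. Equation~\eqref{eq:gal} then gives zero dissipation, so $\delta v$ is a rigid motion. By symmetry, $\delta v=0$ for $m\ge2$, and $\delta v$ is a multiple of $\bd$ for $m=1$. There are two cases.

If $s=0$, the continuity equation forces $\delta v=0$. The mode then lies in the kernel of $Q_m$, which is excluded.

If $s\ne0$, then $\xi=\alpha\bd$, with $\alpha=0$ for $m\ge2$. Write $X-\alpha\tau=(0,a')$. By Eq.~\eqref{eq:tau}, this pair solves Eq.~\eqref{eq:lin} with $\delta\Phi$ replaced by
\begin{equation}
F=-\cK(2ua')-\alpha\omega^2\,\bd\cdot\bx .
\end{equation}
The fluid equation gives $\nabla F=0$ in the star, and so $F=0$ there because $m\neq0$. Lemma~\ref{lem:uc} gives $a'=0$, and $p=0$ then gives $\alpha=0$. This contradicts $X\neq0$. Hence $\gamma>0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:generic}}

The constants in this proof do not depend on $m$.

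\emph{Bosonic levels.} We have $|\Phi+M/r|\le C/r^2$ for all $r$. So $H$ lies between two Coulomb operators in which $\ell(\ell+1)$ is shifted by a constant. By the min-max principle, its two lowest levels in the sector $m$ are
\begin{equation}
\varepsilon-\frac{\mu^3M^2}{2[n+O(1/m)]^2},\qquad n=m+1,\ m+2 .
\end{equation}
For large $m$ and small $c$, the disc $|\omega-E_m|\le c/m^3$ is therefore at distance at least $c/m^3$ from the rest of the spectrum. We take $\omega$ in this disc. Then $\gamma$ is small and $\sigma={\rm Im}\,s=m\Omega-{\rm Re}\,\omega$ is large.

\emph{Fluid response.} For $m\ge2$, $\delta v$ is orthogonal to the rigid motions. Korn's inequality gives $\|\delta v\|_{H^1}^2\le C\cD$, where $\cD=\cD(\delta v)$. Put $T=\int\rho|\delta v|^2$ and $Z=-\int\overline{\delta\rho}\,\delta\Phi$. Testing the fluid equation with $\delta v$ gives
\begin{equation}
sT+iB+\cD+2K\bar s\,\|\delta\rho\|_2^2=\bar sZ,
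\label{eq:Z}
\end{equation}
where the Coriolis term $B$ is real and $|B|\le2\Omega T$.

Since $\rho$ is Lipschitz, $\|s\,\delta\rho\|_2^2\le C\cD$. The real part of the left side is then at least $\cD/2$. By the Lax-Milgram theorem, $\delta\Phi$ determines the fluid response uniquely and analytically in $\omega$, with $\|r\,\delta\rho\|_2\le C\|\delta\Phi/r\|_2$.

\emph{Existence of a mode.} In the sector $m$ we have $\|\nabla F\|_2\ge m\|F/r\|_2$, which implies $\|(\cK f)/r\|_2\le4\pi m^{-2}\|rf\|_2$. For large $m$ we can thus solve $\delta\Phi=-\cK(\delta\rho+2ua)$ by iteration, and $\|\delta\Phi/r\|_2\le Cm^{-2}\|rua\|_2$. Moreover,
\begin{equation}
\|rua\|_2\le\sup(r^2u)\,\|a/r\|_2\le Cm^{-1}\|H^{1/2}a\|_2 .
\end{equation}
The bosonic equation therefore takes the form
\begin{equation}
\bigl[1-\omega^2H^{-2}+\mathcal B(\omega)\bigr]H^{1/2}a=0,\qquad\|\mathcal B(\omega)\|\le Cm^{-4},
\end{equation}
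with $\mathcal B$ analytic. On the boundary of the disc, $\|(1-\omega^2H^{-2})^{-1}\|\le Cm^3$.

We now use the operator form of Rouch\'e's theorem~\cite{GS}. It states that an analytic Fredholm family $\mathcal A$ and its perturbation $\mathcal A+\mathcal B$ have equally many characteristic values inside a contour on which $\|\mathcal A^{-1}\mathcal B\|<1$. The unperturbed family has one, at $E_m$. So for large $m$ there is a mode in the disc with $a\neq0$.

\emph{Sign of the growth rate.} If $\delta v=0$, then $\delta\rho=0$ and $\delta\Phi=0$ in the star, which contradicts Lemma~\ref{lem:uc}. So $\cD>0$. Multiplying Eq.~\eqref{eq:Z} by $s$ gives
\begin{equation}
|s|^2\,{\rm Im}\,Z=\sigma\cD+\gamma(2\sigma T+B)>0,
\end{equation}
because $T\le C\cD$ and $|\gamma|\le c/m^3$.

Finally, test the bosonic equation with $a$ and use the fact that $W(\delta\rho+2ua)$ is real. This gives
\begin{equation}
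{\rm Im}\,Z=\frac2\mu\,{\rm Im}(\omega^2)\,\langle a,H^{-1}a\rangle .
\end{equation}
Since ${\rm Re}\,\omega>0$, we conclude that ${\rm Im}\,\omega>0$. \hfill$\square$

\end{document}
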